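\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\ML}{\mathscr{M\!L}}
\newcommand{\PML}{\mathbb{P}\!\mathscr{M\!L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{Area}
\newcommand{\boldpoint}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\sboldpoint}[1]{\smallskip\par\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Pruning and the Antipodal Map via Extremal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pruning, the operation inverse to grafting, assigns a hyperbolic
surface to each measured lamination on a fixed Riemann surface $X$.
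Using harmonic maps, Dumas proved that this assignment extends to the
Thurston boundary, where it exchanges the horizontal and vertical
laminations of each holomorphic quadratic differential on $X$.

We give a short proof by the length--area method.  Among laminations
of unit extremal length on $X$, the direction of grafting is almost
the longest on the pruned surface.  In the limit it maximizes the
intersection number with the Thurston limit of the pruned surfaces,
and the only maximizer is the antipode of that limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$.  Grafting
inserts a Euclidean region into a hyperbolic surface $Y\in\T(S)$ along
a measured lamination $\lambda\in\ML(S)$, and produces a Riemann
surface $\gr_\lambda Y\in\T(S)$.  By a theorem of Scannell and Wolf
\cite{SW}, the equation $\gr_\lambda Y=X$ has exactly one solution $Y$
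for given $\lambda$ and $X$.  This solution is the \emph{pruning}
$\pr_\lambda X$.

Dumas \cite{D1} determined what happens to $\pr_\lambda X$ when $X$ is
fixed and $\lambda$ diverges.  The answer involves the Hubbard--Masur
homeomorphism \cite{HM}
$$\Lambda:Q(X)\to\ML(S),$$
which sends a holomorphic quadratic differential to its horizontal
lamination.  The \emph{antipodal involution} $i_X$ of $\ML(S)$ is
defined by
$$i_X(\Lambda(\phi))=\Lambda(-\phi).$$
It commutes with scaling, so it also acts on the space $\PML(S)$ of
projective classes.

\boldpoint{Statement of results.}
Write $\overline{\ML(S)}$ for the radial compactification of $\ML(S)$
and $\overline{\T(S)}$ for the Thurston compactification of
Teichm\"uller space.  Each has boundary $\PML(S)$.  Our purpose is to
give a simpler proof of the main theorem of \cite{D1}.

\begin{thm}[Antipodal limit; Dumas]
\label{thm:limit}
For every $X\in\T(S)$, the map $\overline{\ML(S)}\to\overline{\T(S)}$
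given by $\lambda\mapsto\pr_\lambda X$ on $\ML(S)$ and by $i_X$ on
$\PML(S)$ is continuous.
\end{thm}

In Thurston's grafting coordinates (see \cite{KT}), the space $P(X)$
of $\CP^1$ structures on $X$ is the fiber
$M_X=\{(\lambda,Y)\mid\gr_\lambda Y=X\}$.  The other two formulations
of the theorem in \cite{D1} can therefore be stated together.

\begin{cor}[Fibers of grafting; Dumas]
\label{cor:fiber}
The closure of $P(X)\simeq M_X$ in
$\overline{\ML(S)}\times\overline{\T(S)}$ is the union of $M_X$ and
the graph of $i_X:\PML(S)\to\PML(S)$.  It is a closed ball of
dimension $6g-6$.
\end{cor}

We deduce these statements from an estimate for a single grafted
surface.  Let $\ell(\nu,Y)$ denote hyperbolic length, let $E(\nu,X)$
denote extremal length, and put
$$\Sigma_X=\{\nu\in\ML(S)\mid E(\nu,X)=1\},\qquad A=2\pi|\chi(S)|.$$

\begin{thm}[Almost longest lamination]
\label{thm:longest}
Suppose that $X=\gr_{t\lambda}Y$, where $\lambda\in\Sigma_X$ and
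$t>0$.  Then $\ell(\lambda,Y)\geq t$, and
$$\ell(\nu,Y)^2\leq\ell(\lambda,Y)^2+A
\qquad\text{for every }\nu\in\Sigma_X.$$
\end{thm}

As $t\to\infty$ the constant $A$ becomes negligible.  So if $Y$ tends
to $[\mu]$, then $\lambda$ maximizes the intersection number
$i(\cdot,\mu)$ on $\Sigma_X$.  That function has a single maximum
point, in the projective class of $i_X(\mu)$, and Theorem
\ref{thm:limit} follows.

\boldpoint{Harmonic maps.}
The proof in \cite{D1} starts from Tanigawa's theorem \cite{Ta} that
the collapsing map $X\to\pr_\lambda X$ has almost minimal energy.  An
estimate of Korevaar and Schoen \cite{KS} shows that its Hopf
differential is close to that of the harmonic map.  Wolf's description
of the Thurston boundary by harmonic maps \cite{W} then relates this
differential to the limit of the pruned surfaces, and a separate
argument relates it to $\lambda$.  See also the survey
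\cite[\S6]{D2}.  Dumas and Kent remark in \cite[\S7]{DK} that the
proof is somewhat simpler along the multiples of one simple closed
curve.  We know of no earlier proof of the full theorem that avoids
harmonic maps.

The proof below uses no harmonic maps, Hopf differentials, or
$\R$-trees, and it needs the geometry of a grafted surface only when a
single cylinder is inserted.  The results taken as known are the
foundational ones stated in \S\S\ref{sec:grafting}--\ref{sec:quad}.
Among them, Bonahon's continuity of the intersection pairing is the
one substantial fact not used in \cite{D1}.  The harmonic maps
approach also gives an $L^1$ estimate for the Hopf differential of the
collapsing map \cite[Thm.~10.1]{D1}.  That is a separate result, which
we neither use nor reprove.

\boldpoint{Length and area.}
Both ingredients of our argument have precedents.  The first
inequality of Lemma \ref{lem:length} is Tanigawa's, with her proof
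\cite[Thm.~3.4]{Ta}.  The second, with $2A$ in place of $A$, also
follows from her energy bound and an inequality of Minsky
\cite[Thm.~7.2]{Mi1}.  The characterization of the antipode as a
maximum point (Corollary \ref{cor:max}) is Minsky's inequality for
intersection numbers \cite[Lem.~5.1]{Mi2} together with its equality
case, due to Gardiner and Masur \cite[Thm.~5.1]{GM}.  We prove both
ingredients directly.

What we add is the way they are combined.  In \cite[Thm.~3.4]{Ta} and
\cite[\S7]{D1}, hyperbolic and extremal length are compared for the
grafting lamination itself.  We also compare them for the antipode of
the Thurston limit, and this determines the limit.

\boldpoint{Outline of the paper.}
\sboldpoint{Sections \ref{sec:grafting}--\ref{sec:quad}} fix notation
and state the background results.

\sboldpoint{Section \ref{sec:antipodal}} characterizes the antipodal
map by integrating over the cylinder of a Jenkins--Strebel
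differential.

\sboldpoint{Section \ref{sec:length}} proves Theorem \ref{thm:longest}
from the modulus and the area of the grafting cylinder.

\sboldpoint{Section \ref{sec:mainproof}} passes to the limit and
proves Theorem \ref{thm:limit} and Corollary \ref{cor:fiber}.

\section{Grafting, pruning, and the Thurston boundary}
\label{sec:grafting}

The spaces $\T(S)$ and $\ML(S)$ are homeomorphic to $\R^{6g-6}$, and
their compactifications are closed balls.  Weighted simple closed
curves are dense in $\ML(S)$.  The length $\ell(\nu,Y)$ and the
symmetric intersection number $i(\nu,\mu)$ are jointly continuous, and
homogeneous of degree one in each lamination.  For these facts see
\cite{FLP} and \cite{Bon}.  We use convergence to the Thurston
boundary in the following standard form.

\begin{thm}[Thurston, Bonahon \cite{Bon}]
\label{thm:thurston}
Let $\mu\in\ML(S)-\{0\}$, and suppose $Y_n\in\T(S)$ converges to
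$[\mu]$.  Then there are positive numbers $c_n\to0$ such that
$$c_n\,\ell(\nu_n,Y_n)\to i(\nu,\mu)
\qquad\text{whenever }\nu_n\to\nu\text{ in }\ML(S).$$
\end{thm}

In the language of \cite{Bon}, the Liouville currents $L_{Y_n}$
satisfy $c_nL_{Y_n}\to\mu$ \cite[Thm.~18]{Bon}, we have
$\ell(\nu,Y)=i(\nu,L_Y)$, and $i$ is continuous on pairs of currents.

Let $\gamma$ be a simple closed geodesic on $Y$, and let $h>0$.  To
form $\gr_{h\gamma}Y$, cut $Y$ along $\gamma$ and insert a Euclidean
cylinder of circumference $\ell(\gamma,Y)$ and height $h$.  The
hyperbolic and Euclidean pieces define a conformal metric on the new
surface, the \emph{Thurston metric}.  Since $Y$ has area $A$, this
metric has area $A+\ell(h\gamma,Y)$.  Projecting the cylinder onto
$\gamma$ gives the \emph{collapsing map} $\gr_{h\gamma}Y\to Y$, which
respects the markings and does not increase lengths.

About grafting along other laminations we need only the following.

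\begin{thm}[Thurston, see \cite{KT}; Scannell and Wolf \cite{SW}]
\label{thm:grafting}
Grafting along weighted simple closed curves extends to a continuous
map $\gr:\ML(S)\times\T(S)\to\T(S)$.  For each $\lambda$, the map
$\gr_\lambda:\T(S)\to\T(S)$ is bijective.
\end{thm}

Thus $(\lambda,Y)\mapsto(\lambda,\gr_\lambda Y)$ is a continuous
bijection of $\ML(S)\times\T(S)\simeq\R^{12g-12}$ to itself.  By
invariance of domain its inverse is continuous.  In particular,
$\lambda\mapsto\pr_\lambda X$ is continuous on $\ML(S)$.

\section{Quadratic differentials and extremal length}
\label{sec:quad}

Give $Q(X)$ the norm $\|\phi\|=\int_X|\phi|$.  We identify measured
foliations with measured laminations as in \cite{Lev}.  The horizontal
lamination $\Lambda(\psi)$ of $\psi\in Q(X)$ is then determined by its
intersection numbers with simple closed curves $\gamma$,
\begin{equation}
\label{eqn:height}
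i(\gamma,\Lambda(\psi))=\inf_{\gamma'\simeq\gamma}
\int_{\gamma'}|\im\sqrt{\psi}|.
\end{equation}
Any representative that avoids the zeros of $\psi$ and is transverse
to its horizontal foliation attains the infimum
\cite[Expos\'e~5]{FLP}.

\begin{thm}[Hubbard and Masur \cite{HM}; Jenkins, Strebel \cite{Str}]
\label{thm:hm}
The map $\Lambda:Q(X)\to\ML(S)$ is a homeomorphism.  If
$\Lambda(\phi)=h\gamma$ is a weighted simple closed curve, then the
complement of a finite graph in $X$ is a cylinder
$(\R/c\Z)\times(0,h)$ on which $\phi=dz^2$, and whose horizontal
circles are homotopic to $\gamma$.
\end{thm}

The \emph{extremal length} of a simple closed curve is
\begin{equation}
\label{eqn:extremal}
E(\gamma,X)=\sup_\rho\frac{\ell(\gamma,\rho)^2}{\area(\rho)}.
\end{equation}
Here $\rho$ ranges over conformal metrics on $X$ of finite positive
area, and $\ell(\gamma,\rho)$ is the infimum of the $\rho$-lengths of
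loops homotopic to $\gamma$.  Suppose $X$ contains a conformally
embedded Euclidean cylinder with core $\gamma$, circumference $c$, and
height $h$.  Integrating over its circles and applying the
Cauchy--Schwarz inequality gives
$h\,\ell(\gamma,\rho)\leq(ch\area(\rho))^{1/2}$, so
\begin{equation}
\label{eqn:modulus}
E(\gamma,X)\leq c/h.
\end{equation}

\begin{thm}[Kerckhoff \cite{Ker}; see also \cite{GM}]
\label{thm:kerckhoff}
Extremal length extends to a continuous function on
$\ML(S)\times\T(S)$ such that $E(t\nu,X)=t^2E(\nu,X)$ for $t\geq 0$,
and $E(\Lambda(\phi),X)=\|\phi\|$ for $\phi\in Q(X)$.
\end{thm}

It follows that $\Sigma_X$ is the image under $\Lambda$ of the unit
sphere of $Q(X)$.  It is compact, is preserved by $i_X$, and meets
each ray of $\ML(S)$ once.  For $\lambda_n,\lambda\in\Sigma_X$, we
have $t_n\lambda_n\to[\lambda]$ in $\overline{\ML(S)}$ precisely when
$t_n\to\infty$ and $\lambda_n\to\lambda$.

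\section{Intersection numbers and the antipodal map}
\label{sec:antipodal}

In this section we show that two laminations in $\Sigma_X$ are
antipodal exactly when they intersect as much as possible.

\begin{lem}
\label{lem:intersection}
For all $\phi,\psi\in Q(X)$,
$$i(\Lambda(\phi),\Lambda(\psi))\leq\tfrac12\|\phi-\psi\|,$$
and equality holds if $\psi=-\phi$.
\end{lem}

\begin{proof}
Both sides are continuous, so for both assertions we may assume that
$\Lambda(\phi)=h\gamma$ is a weighted simple closed curve.  On the
cylinder $C$ of Theorem \ref{thm:hm} write $\psi=w^2dz^2$, where $w$
is defined up to sign.  Apply \eqref{eqn:height} to each horizontal
circle and integrate over $y\in(0,h)$.  This gives the first
inequality in
\begin{equation}
\label{eqn:cylinder}
h\,i(\gamma,\Lambda(\psi))\leq\int_C|\im w|\,dx\,dy
\leq\frac12\int_C|1-w^2|\,dx\,dy=\frac12\|\phi-\psi\|.
\end{equation}
The second follows from the identity
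$|1-w^2|^2=(1-|w|^2)^2+4(\im w)^2$.

If $\psi=-\phi$, then the circles are transverse to the horizontal
foliation of $\psi$, and $w^2=-1$.  Both inequalities are then
equalities.
\end{proof}

\begin{cor}[Minsky; Gardiner and Masur]
\label{cor:max}
If $\lambda,\mu\in\Sigma_X$, then $i(\lambda,\mu)\leq1$, with equality
if and only if $\mu=i_X(\lambda)$.
\end{cor}

\begin{proof}
Write $\lambda=\Lambda(\phi)$ and $\mu=\Lambda(\psi)$, where
$\|\phi\|=\|\psi\|=1$.  Lemma \ref{lem:intersection} gives
$i(\lambda,\mu)\leq\frac12\|\phi-\psi\|\leq1$, with equality
throughout if $\psi=-\phi$.

Conversely, if $i(\lambda,\mu)=1$, then $|\phi-\psi|=|\phi|+|\psi|$
everywhere.  The meromorphic function $\psi/\phi$ is then real and
nonpositive away from the zeros of $\phi$, so it is constant by the
open mapping theorem.  Since the norms agree, the constant is $-1$.
\end{proof}

\begin{rem}
The first integral in \eqref{eqn:cylinder} is the pairing
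$\omega(\phi,\psi)$ of \cite[\S8]{D1}, where it is identified with the
intersection number.  In general only the inequality holds: for the
differentials of two disjoint nonhomotopic curves, the intersection
number is zero and the integral is positive.
\end{rem}

\section{Length and grafting}
\label{sec:length}

We now compare hyperbolic lengths before grafting with extremal
lengths after it.

\begin{lem}
\label{lem:length}
For all $\eta,\nu\in\ML(S)$ and $Y\in\T(S)$,
\begin{align}
E(\eta,\gr_\eta Y)&\leq\ell(\eta,Y),\label{eqn:lower}\\
\ell(\nu,Y)^2&\leq\bigl(\ell(\eta,Y)+A\bigr)\,E(\nu,\gr_\eta Y).
\label{eqn:upper}
\end{align}
\end{lem}

\begin{proof}
Fix $Y$.  All terms are continuous in $(\eta,\nu)$ by Theorems
\ref{thm:grafting} and \ref{thm:kerckhoff}, and \eqref{eqn:upper} is
homogeneous in $\nu$.  So we may assume that $\eta=h\gamma$, and that
$\gamma$ and $\nu$ are simple closed curves.

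Applied to the grafting cylinder, \eqref{eqn:modulus} gives
$E(\gamma,\gr_\eta Y)\leq\ell(\gamma,Y)/h$.  Multiplying by $h^2$
yields \eqref{eqn:lower}.

Let $\rho$ be the Thurston metric on $\gr_\eta Y$.  Its area is
$\ell(\eta,Y)+A$, and $\ell(\nu,\rho)\geq\ell(\nu,Y)$ because the
collapsing map does not increase lengths.  Substituting $\rho$ in
\eqref{eqn:extremal} yields \eqref{eqn:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:longest}]
Take $\eta=t\lambda$.  Then \eqref{eqn:lower} reads
$t^2\leq t\,\ell(\lambda,Y)$, so $t\leq\ell(\lambda,Y)$.  For
$\nu\in\Sigma_X$, inequality \eqref{eqn:upper} now gives
\begin{equation}
\label{eqn:longest}
\ell(\nu,Y)^2\leq t\,\ell(\lambda,Y)+A\leq\ell(\lambda,Y)^2+A,
\end{equation}
as required.
\end{proof}

\section{Proof of the main theorem}
\label{sec:mainproof}

It remains to rescale the inequality of Theorem \ref{thm:longest} and
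take a limit.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Pruning is continuous on $\ML(S)$ by \S\ref{sec:grafting}, and $i_X$
is continuous on $\PML(S)$ by Theorem \ref{thm:hm}.  So it suffices to
show that if $\lambda_n\to\lambda$ in $\Sigma_X$ and $t_n\to\infty$,
then $Y_n=\pr_{t_n\lambda_n}X$ converges to $[i_X(\lambda)]$.  Since
$\overline{\T(S)}$ is compact, we may assume that $Y_n$ converges, and
we need only identify the limit.

By Theorem \ref{thm:longest}, $\ell(\lambda_n,Y_n)\geq t_n\to\infty$.
As $\ell$ is continuous, the limit is not in $\T(S)$.  Write it as
$[\mu]$ with $\mu\in\Sigma_X$, and choose $c_n\to0$ as in Theorem
\ref{thm:thurston}.  Theorem \ref{thm:longest} with $\nu=i_X(\mu)$
gives
$$\bigl(c_n\,\ell(i_X(\mu),Y_n)\bigr)^2\leq
\bigl(c_n\,\ell(\lambda_n,Y_n)\bigr)^2+c_n^2A.$$
Letting $n\to\infty$, we obtain
$$i(i_X(\mu),\mu)\leq i(\lambda,\mu).$$
By Corollary \ref{cor:max}, the left side equals $1$ and the right
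side is at most $1$.  Hence $i(\lambda,\mu)=1$, and the same corollary
shows that $\mu=i_X(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
The graph of the continuous map in Theorem \ref{thm:limit} is closed,
and it projects homeomorphically onto the ball $\overline{\ML(S)}$.
Its part over the dense set $\ML(S)$ is $M_X$, and its part over
$\PML(S)$ is the graph of $i_X$.
\end{proof}

\begin{rem}
The proof also identifies the scale factors.  Taking $\nu=\lambda$ in
\eqref{eqn:longest} gives $t\leq\ell(\lambda,Y)\leq t+A/t$.  Since
$c_n\ell(\lambda_n,Y_n)\to i(\lambda,\mu)=1$, it follows that
$c_nt_n\to1$.  By Theorem \ref{thm:thurston} and the compactness of
$\Sigma_X$,
$$\lim_{t\to\infty}\frac{\ell(\nu,\pr_{t\lambda}X)}{t}
=i(\nu,i_X(\lambda))$$
uniformly for $\lambda,\nu\in\Sigma_X$.
\end{rem}

\end{document}
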